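# Recruitment prediction for multi-centre clinical trials without the gamma assumption: finite-sample coverage at the optimal width

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider predicting recruitment to a multi-centre clinical trial when centres open at arbitrary times and their Poisson rates are drawn from a completely unknown distribution. We construct a lower limit for the number of further recruits and an upper limit for the time needed to reach a target. Both have at least their nominal coverage for every number of centres, every opening schedule and every rate distribution. This guarantee is asymptotically free: under mild conditions, the limits attain a bound that we prove for all valid procedures. When the rates are gamma distributed, even a procedure that assumes so cannot do better. With staggered openings, the gamma distribution is the unique worst case for a given mean and variance. Upper limits on recruitment behave differently, and we find their optimal margin as a function of the fraction $\pi$ of centres yet to open. At an error level of 5%, they attain the same bound when $\pi\le0.05$, need a wider margin up to $\pi\approx0.127$, and beyond that point must sometimes be infinite.

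**Keywords:** Clinical trial recruitment; Distribution-free prediction; Empirical Bayes; Multi-centre clinical trial; Poisson mixture; Semiparametric efficiency.

## 1 Introduction

At an interim review of a multi-centre trial, the sponsor needs to know how many more patients can be counted on and by what date the target will be met. The usual answers come from the model of Anisimov and Fedorov (2007), in which each centre recruits as a Poisson process with a gamma-distributed rate. Later versions allow for decaying rates (Urbas et al., 2019) and for screening (Anisimov and Henderson, 2026).

Mountain and Sherlock (2019), henceforth MS, showed that plug-in intervals from this model undercover, however many centres there are, and derived an asymptotic correction. Their theory assumes that all centres open together, and their extension to staggered openings is supported by simulation. They also raise three further difficulties: small numbers of centres, departures from the gamma distribution, and predicting the completion time when centres open after the census. They state the last as an open problem.

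Predicting a total of this kind is an old empirical Bayes problem. Robbins and Zhang (2000) and Zhang (2005) give information bounds and efficient point predictors for independent, identically distributed units; see Favaro et al. (2026) for recent work. With unequal exposures, the best linear predictor is that of Bühlmann and Straub (1970). These results concern estimation error and do not guarantee coverage.

Guarantees are available for the simpler problem of a mean. Although Bahadur and Savage (1956) rule them out in general, Romano and Wolf (2000) combine finite-sample coverage with asymptotic efficiency for bounded variables. Gaffke's interval is now known to do the same (Vlassis and Thomas, 2026; Ming et al., 2026). Its direct finite-population analogues, however, are not valid (Rodríguez, 2026). Conformal methods for a batch of future observations (Lee et al., 2024) rest on exchangeability between past and future observations. Recruitment counts lack this property: exposures differ, and a centre's past and future share an unobserved rate.

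We show that finite-sample coverage and asymptotic optimality can be achieved together for both objectives of MS, with no parametric assumption on the rates. The construction attaches to each centre a function of its past and future counts. Open centres compensate for young and unopened ones, so that the expectations of these functions average exactly to one, whatever the rate distribution. A tail inequality then converts this identity into a limit with the Gaussian critical value. The coverage guarantee requires no variance estimate to be accurate.

Section 2 sets out the problem. Section 3 states the results and constructs the limits, including a simple closed-form version. Section 4 compares the optimal widths with those reported by MS, and Section 5 discusses limitations. The longer proofs are in the appendices.

### 1.1 Notations

There are $C$ centres. The one-sided error level is $\epsilon\in(0,1/2)$. We write $Z$ for a standard normal variable, $\Phi$ for its distribution function, and $z_\epsilon=\Phi^{-1}(1-\epsilon)$. Convergence in distribution is denoted by $\Rightarrow$. Expectation given that a centre has rate $\lambda$ is $\mathbb E_\lambda$. The notation $\tilde O(\cdot)$ is $O(\cdot)$ up to a fixed power of $\log C$, uniformly over centres.

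## 2 Model and prediction set up

### 2.1 Model and data

The census takes place at time $0$. Centre $c$ opens at a known, non-random time $o_c$, which may be positive. For a horizon $\tau>0$, its past and future exposures are $t_c=\max(-o_c,0)$ and $s_c=\max\{\tau-\max(o_c,0),0\}$. In particular,

$$0\le s_c\le\tau,\quad\text{and } s_c=\tau \text{ whenever } t_c>0. \tag{1}$$

The rates $\lambda_1,\dots,\lambda_C$ are independent draws from an unknown distribution $G$ on $[0,\infty)$. Given the rates, the centres recruit as independent homogeneous Poisson processes. We observe $N_c\sim\mathsf{Po}(\lambda_ct_c)$, and the future counts are $N_c^+\sim\mathsf{Po}(\lambda_cs_c)$.

### 2.2 Prediction

The two targets are $N_\bullet^+=\sum_cN_c^+$ and the time $T^+$ needed to recruit $n^+$ further patients. A *limit* is a function of $(N_1,\dots,N_C)$, possibly randomised and possibly infinite. A lower limit $L$ for $N_\bullet^+$ is *$\epsilon$-valid* if

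$$\mathbb P_G(N_\bullet^+<L)\le\epsilon\quad\text{for every }G.$$

Validity of upper limits is defined analogously. No moment conditions are imposed here.

To compare valid limits, we let $C\to\infty$ with $G$ fixed. The opening times stay in a bounded interval, and their empirical distribution converges weakly to $H$. The fraction of centres with $t_c=0$ converges to $\pi=H([0,\infty))$, and we assume $\pi<1$.

Call $G$ *regular* if it has a finite third moment and infinite support, and its restriction to some half-line $(K,\infty)$ is zero or has a non-increasing density. Examples are the gamma, lognormal and Weibull laws, their finite mixtures, and all bounded laws with infinite support.

Let $(o,t,s,\lambda,N,N^+)$ describe a generic centre, with $o\sim H$ and $\lambda\sim G$ independent. Put $\mu=\mathbb E[N^+\mid o,N]$ and $\tilde b=\mathbb E[b(\lambda)\mid o,N]$, and define

$$v_0=\mathbb E(N^+-\mu)^2,\qquad \gamma(b)=\mathbb E[(N^+-\mu)b(\lambda)],\qquad V_*=v_0+\sup_b\frac{\gamma(b)^2}{\mathbb E\tilde b^2}. \tag{2}$$

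The supremum is over bounded $b$ with $\mathbb E\tilde b^2>0$. This has the form of the information bound of Zhang (2005). The first term is the prediction error when $G$ is known, and the second is the cost of estimating $G$.

Finally, let $G$ have mean $m$ and variance $\sigma^2>0$. Set $\beta=m/\sigma^2$, $\bar s=\mathbb Es$ and $\bar\rho=\mathbb E[t/(\beta+t)]$. The error variance per centre of the linear Poisson-gamma predictor is

$$V_{PG}=m\bar s+\sigma^2\left(\frac{\bar s^2}{\bar\rho}-2\tau\bar s+\mathbb Es^2\right). \tag{3}$$

## 3 Analysis and methodology

### 3.1 Valid and optimal limits

Section 3.4 defines a lower limit $L$ for $N_\bullet^+$, an upper limit $R$ for $T^+$, and a variance estimate $\widehat V$. None of them uses $G$ or $H$. Our main result is the following.

**Theorem 1.**

1. For every $C$, every opening schedule, and every $\tau$ and $n^+$, the limits $L$ and $R$ are $\epsilon$-valid.

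2. If $G$ is regular, then
$$\frac{N_\bullet^+-L}{\sqrt C}\Rightarrow\sqrt{V_*}\,(z_\epsilon+Z).$$
Moreover, every sequence $L'$ of $\epsilon$-valid lower limits satisfies
$$\liminf_{C\to\infty}\mathbb P_G\left(\frac{N_\bullet^+-L'}{\sqrt C}>y\right)\ge\Phi\left(z_\epsilon-\frac{y}{\sqrt{V_*}}\right)\quad\text{for all }y>0. \tag{4}$$

3. Let $G$ be regular and $n^+/C\to a>0$. Define $\tau$ by $m\bar s=a$, suppose that $H$ has no atom at $\tau$, and put $\kappa=mH((-\infty,\tau))$. Then
$$\kappa\sqrt C\,(R-T^+)\Rightarrow\sqrt{V_*}\,(z_\epsilon+Z).$$
For every sequence $R'$ of $\epsilon$-valid upper limits, (4) holds with $\kappa\sqrt C(R'-T^+)$ in place of $(N_\bullet^+-L')/\sqrt C$.

Theorem 1 is proved in Appendix B. The bound (4) holds at each regular $G$ separately, so a valid competitor cannot gain even by being tuned to one particular distribution. The next result compares our limits with those available under the gamma assumption.

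**Theorem 2.** Let $G$ have a finite third moment and positive variance.

1. Whether or not $G$ is regular, $(N_\bullet^+-L)/(C\widehat V)^{1/2}\Rightarrow z_\epsilon+Z$ and $\widehat V\le V_{PG}+o_p(1)$.
2. If $G$ is gamma, then $V_*=V_{PG}$. The lower bounds of Theorem 1 then hold even for limits that are valid only for gamma distributions.
3. If $G$ is not gamma, and the law of $t$ given $t>0$ is not a point mass, then $V_*<V_{PG}$.

Theorem 2 is proved in Appendix C. To first order, assuming a gamma distribution gains nothing when the assumption is true. When it is false and openings are staggered, the linear predictor is strictly inefficient at every regular $G$.

### 3.2 Upper limits and two-sided intervals

An upper limit on recruitment must allow for an exceptional centre among those yet to open. The cost of doing so can be found exactly. For $0\le\pi<1$, define

$$\ell(\epsilon,\pi)=\inf_{0<x\le1}\left(1-x^{-\pi}+\frac\epsilon x\right)=\begin{cases}\epsilon,&\pi\le\epsilon,\\[2pt] 1-(1-\pi)(\pi/\epsilon)^{\pi/(1-\pi)},&\pi>\epsilon.\end{cases} \tag{5}$$

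This is positive exactly when $\psi(\pi)<\epsilon$, where $\psi(\pi)=\pi(1-\pi)^{(1-\pi)/\pi}$ and $\psi(0)=0$.

**Theorem 3.** Suppose that every centre opens before the horizon.

1. Let $\psi(\pi)<\epsilon$ and $\ell=\ell(\epsilon,\pi)$. There is an upper limit $U$, $\epsilon$-valid for every $C$ and every schedule, such that at every regular $G$
$$\frac{U-N_\bullet^+}{\sqrt C}\Rightarrow\sqrt{V_*}\,(z_\ell+Z),\qquad \frac{U-L}{\sqrt C}\xrightarrow{p}\sqrt{V_*}\,(z_\ell+z_\epsilon).$$
If $U'$ is any $\epsilon$-valid sequence with $\mathbb P_G(U'<\infty)\to1$, then for all $y>0$
$$\liminf_{C\to\infty}\mathbb P_G\big(U'-N_\bullet^+>y\sqrt C\big)\ge\Phi\big(z_\ell-y/\sqrt{V_*}\big).$$

2. For any $C$, if a fraction $\pi_C\in(0,1)$ of the centres has $t_c=0$, then every $\epsilon$-valid upper limit satisfies $\mathbb P_G(U'<\infty)\le\epsilon/\psi(\pi_C)$ for every $G$.

Theorem 3 is proved in Appendix D. An interval that is $\epsilon$-valid in each tail can therefore have the efficient margin $z_\epsilon\sqrt{CV_*}$ on both sides exactly when $\pi\le\epsilon$.

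### 3.3 Finite-sample construction

The first ingredient replaces the threshold $\log(1/\epsilon)$ of Markov's inequality by nearly $z_\epsilon^2/2$.

**Lemma 1.** Let $S$ be a finite sum of independent variables, each confined to an interval of length $B$. For every $z>0$,

$$\mathbb P\left(S>\log\mathbb Ee^S+z^2/2+2B\right)\le1-\Phi(z).$$

The proof, in Appendix A, adapts the differentiation argument used for binomial tails by Zubkov and Serov (2013), who built on Alfers and Dinges (1984). For related refinements of Chernoff's bound, see Talagrand (1995) and Fan et al. (2012).

**Lemma 2.** Fix $u\ne0$, a cap $k\le\infty$ and functions $x_c$. Put

$$X_c=x_c(N_c)-u\min(N_c^+,k),\qquad \Delta=\sup_{\lambda\ge0}\sum_c\left(\mathbb E_\lambda e^{X_c}-1\right).$$

Suppose that $\Delta<\infty$ and that each $X_c$ lies in an interval of length $B\le\infty$. Let $q=\min\{\log(1/\epsilon),\,z_\epsilon^2/2+2B\}$. Then

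$$\frac1u\Big\{\sum_cx_c(N_c)-\Delta-q\Big\} \tag{6}$$

is an $\epsilon$-valid limit for $\sum_c\min(N_c^+,k)$. It is a lower limit if $u>0$ and an upper limit if $u<0$.

*Proof.* All centres share the same $G$, so $\sum_c\log\mathbb Ee^{X_c}\le\sum_c(\mathbb Ee^{X_c}-1)\le\Delta$. Markov's inequality or Lemma 1, according to the value of $q$, gives $\mathbb P(\sum_cX_c>\Delta+q)\le\epsilon$. Rearranging gives (6). ∎

Products with controlled expectation are familiar from betting methods for means (Waudby-Smith and Ramdas, 2024). Here we need factors that track the best predictor while keeping $\Delta$ near zero.

Choose weights $w_c\ge0$ with $\sum_cw_ct_c=\sum_cs_c$. Choose also coefficients $a_{cj}$, $0\le j\le J$, such that

$$\sum_ca_{cj}=0\ \text{ for each }j,\qquad a_{cj}=0\ \text{ if }j\ge1\text{ and }t_c\le1/j. \tag{7}$$

These define a predictor $\sum_ch_c(N_c)$, where

$$h_c(n)=w_cn+a_{c0}+\sum_{j=1}^Ja_{cj}\left(1-\frac1{jt_c}\right)^n.$$

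Terms with a zero coefficient are omitted throughout. Since $\mathbb E_\lambda(1-\delta/t_c)^{N_c}=e^{-\delta\lambda}$, the errors $\xi_c=h_c(N_c)-N_c^+$ satisfy

$$\sum_c\mathbb E_\lambda\xi_c=0\quad\text{for all }\lambda. \tag{8}$$

Let $d_c=w_ct_c-s_c$. Define the deficit $g_c=\max(-d_c,0)$, and the share $r_c=d_c/\sum_ig_i$ if $d_c>0$, with $r_c=0$ otherwise. The shares sum to one unless all deficits vanish. Put $\bar u=1-e^{-u}$, $\omega_c=1+ua_{c0}$ and

$$e_c(\delta;n)=\left(1+\frac{\bar us_c-\delta}{t_c}\right)^n.$$

If $t_c=0$, only $n=0$ and $\delta=\bar us_c$ will occur, and we set $e_c=1$. Now define

$$f_c(n)=\omega_ce_c(\bar ug_c;n)+r_c\sum_i\omega_i\{e_c(0;n)-e_c(\bar ug_i;n)\}+u\sum_{j=1}^Ja_{cj}e_c(1/j;n). \tag{9}$$

The middle term makes well-observed centres compensate for the deficits of the others.

**Lemma 3.** The variables $F_c=f_c(N_c)e^{-uN_c^+}$ satisfy $\sum_c(\mathbb E_\lambda F_c-1)=0$ for every $\lambda\ge0$.

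*Proof.* The Poisson generating function gives $\mathbb E_\lambda[e_c(\delta;N_c)e^{-uN_c^+}]=e^{-\delta\lambda}$. By (7), the last terms of (9) cancel on summing over $c$. Hence

$$\sum_c\mathbb E_\lambda F_c=\sum_c\omega_ce^{-\bar ug_c\lambda}+\sum_i\omega_i(1-e^{-\bar ug_i\lambda})=\sum_c\omega_c,$$

which is the number of centres. ∎

**Corollary 1.** If $J=0$, $u>0$ and every $\omega_c>0$, then

$$L_0=\frac1u\Big\{\sum_c\log f_c(N_c)-\log\frac1\epsilon\Big\}$$

is an $\epsilon$-valid lower limit for $N_\bullet^+$.

*Proof.* By (1), $g_i\le s_c$ whenever $r_c>0$, so $f_c>0$. Apply Lemma 2 with $x_c=\log f_c$ and $k=B=\infty$; Lemma 3 gives $\Delta=0$. ∎

The corollary also applies to recruitment in any fixed future window, since (1) then holds with $\tau$ equal to the window's length.

### 3.4 The optimal limits

Set $J=\lceil\log C\rceil$ and

$$k_1=C^{0.35},\qquad k_2=C^{0.37},\qquad k=C^{0.39},\qquad\theta=C^{-0.1}.$$

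We tune the predictor on a small subsample, as in Bickel (1982).

**Step 1.** Set aside the $\lceil C^{0.1}\rceil$ longest-open centres as a pilot. Sums over $c$ now run over the remaining centres. If none of these has $t_c>0$, report trivial limits. Otherwise give them all the weight $w=\sum_cs_c/\sum_ct_c$.

**Step 2.** Let $Q(\mathbf a)=C^{-1}\sum_c\mathbb E\xi_c^2$, where $\mathbf a=(a_{cj})$. Each $\mathbb E_\lambda\xi_c^2$ is a known linear combination of functions $\lambda^ie^{-\delta\lambda}$ with $i\le2$ and $0\le\delta\le t_c$. Estimate the $G$-expectation of each such function by averaging, over pilot centres $p$, its unbiased estimator

$$N_p(N_p-1)\cdots(N_p-i+1)\,t_p^{-i}(1-\delta/t_p)^{N_p-i}, \tag{10}$$

read as zero when $N_p<i$. Minimise the resulting estimate $\widehat Q$ subject to (7), $|a_{c0}|\le J^3$, and $|a_{cj}|\le J$ for $j\ge1$. Let $\widehat V$ be the minimum, clipped to $[1/J,J]$.

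**Step 3.** Put $u=z_\epsilon/(C\widehat V)^{1/2}$. Let $x_c(n)=\log f_c(n)$ if $n\le k_1$ and $e^{-\theta}\le f_c(n)\le e^\theta$, and let $x_c(n)=-\theta$ otherwise. Define $L$ by (6), with $B=2\theta+|u|k$.

**The completion time.** Let $\widehat m$ be the pilot average of $N_p/t_p$, and report $R=\infty$ if it is zero. Let $\widehat\tau$ solve $\widehat m\sum_cs_c(\widehat\tau)=n^+$, and put

$$\tau_0=(1-C^{-0.04})\widehat\tau,\qquad \tau_j=\tau_0+j/C\quad(1\le j\le C).$$

Let $L^{(0)}$ be the limit from Steps 1–3 at horizon $\tau_0$ and level $\epsilon(1-1/C)$. Let $L^{(j)}$ be the limit of Corollary 1 for non-pilot recruitment in $(\tau_0,\tau_j]$, at level $\epsilon/C^2$, with equal weights, $\mathbf a=0$ and $u=(\log C)^2/\sqrt C$. Define

$$R=\min\{\tau_j:\ 1\le j\le C,\ L^{(0)}+L^{(j)}\ge n^+\},\qquad\min\emptyset=\infty.$$

## 4 Numerical comparison

MS simulate $C=150$ centres with $\mathsf{Gam}(2,150)$ rates. Table 1 compares their adjusted 90% intervals with the width $2z_{0.05}\sqrt{CV_{PG}}$ computed from (3). The agreement is within about 1%. In view of Theorem 2, this indicates that their widths are essentially the best possible under the gamma model, including for staggered openings.

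**Table 1.** Optimal asymptotic width under the gamma model, with the mean width reported by MS in brackets.

| Elapsed time, horizon | All open at the start | Uniform openings | Half at the start, half at the census |
|---|---|---|---|
| 50, 350 | 246.2 (245.6) | 344.9 (341.4) | 362.4 (360.4) |
| 200, 200 | 93.0 (92.9) | 120.0 (119.7) | 137.0 (136.0) |
| 350, 50 | 35.2 (35.1) | 38.3 (38.2) | 41.9 (41.8) |

The first two schedules have $\pi=0$, so distribution-free intervals attain these widths asymptotically. The third has $\psi(\pi)=1/4$. There the lower limit remains free, but any always-finite upper limit has worst-case error at least 25%.

For trials of this size, Corollary 1 is the practical choice. Given planning values $m_0$, $\beta_0$ and the corresponding value $V_0$ of (3), take

$$w_c\propto\frac1{\beta_0+t_c},\qquad a_{c0}=-m_0d_c,\qquad u=\sqrt{\frac{2\log(1/\epsilon)}{CV_0}},$$

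reducing $u$ if necessary to keep every $\omega_c$ positive. The limit is valid however wrong the planning values are. If they are right, Lemma 4 below shows that its asymptotic margin is $\sqrt{2\log(1/\epsilon)\,CV_{PG}}$. For the central entry of Table 1, this is 89 patients against the optimal 60, out of an expected 400.

## 5 Discussion

The guarantees above hold for any number of centres and any rate distribution, and they cover centres that open after the census. They also hold if $G$ is itself random, by conditioning. If an upper bound on the rates is known, the proof of Theorem 3 shows that the restriction on $\pi$ disappears.

There are several limitations. As in MS, coverage is over repeated trials and is not conditional on the interim data. The opening schedule must not be chosen from the counts. The constants in Section 3.4 were chosen for the proof, and we have not simulated that rule; it may need very many centres to improve on Corollary 1. We claim optimality only at regular $G$.

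Finally, we have assumed constant rates. Lemma 2 remains true if $\lambda$ is an arbitrary random intensity curve, with the supremum taken over all permitted curves. Finding optimal factors in that setting is a natural next problem.

## References

Alfers, D. and Dinges, H. (1984). A normal approximation for beta and gamma tail probabilities. *Z. Wahrsch. Verw. Gebiete* 65, 399–420.

Anisimov, V. and Fedorov, V. (2007). Modelling, prediction and adaptive adjustment of recruitment in multicentre trials. *Stat. Med.* 26, 4958–4975.

Anisimov, V. and Henderson, T. (2026). Adaptive stopping and forecasting of screening, rescreening and randomization in multicentre clinical trials. arXiv:2610.39071.

Bahadur, R. R. and Savage, L. J. (1956). The nonexistence of certain statistical procedures in nonparametric problems. *Ann. Math. Statist.* 27, 1115–1122.

Bickel, P. J. (1982). On adaptive estimation. *Ann. Statist.* 10, 647–671.

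Bühlmann, H. and Straub, E. (1970). Glaubwürdigkeit für Schadensätze. *Mitt. Ver. Schweiz. Versicherungsmath.* 70, 111–133.

Fan, X., Grama, I. and Liu, Q. (2012). Sharp large deviation probabilities for sums of independent bounded random variables. arXiv:1206.2501.

Favaro, S., Fortini, S. and Jana, S. (2026). Poisson empirical Bayes estimation of sums of random variables via minimum-distance methods. arXiv:2610.07190.

Johnson, N. L. (1957). Uniqueness of a result in the theory of accident proneness. *Biometrika* 44, 530–531.

Lee, Y., Tchetgen Tchetgen, E. and Dobriban, E. (2024). Batch predictive inference. arXiv:2409.13990.

Ming, J., Ramdas, A., Shen, Y., Wang, R. and Waudby-Smith, I. (2026). A triply efficient finite-sample confidence interval for bounded means. arXiv:2607.18661.

Mountain, R. and Sherlock, C. (2019). Recruitment prediction for multi-centre clinical trials based on a hierarchical Poisson-gamma model: asymptotic analysis and improved intervals. arXiv:1912.09790.

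Robbins, H. and Zhang, C.-H. (2000). Efficiency of the u,v method of estimation. *Proc. Natl. Acad. Sci.* 97, 12976–12979.

Rodríguez, C. E. (2026). Nonasymptotic confidence intervals for finite population means using spacings. arXiv:2612.27913.

Romano, J. P. and Wolf, M. (2000). Finite sample nonparametric inference and large sample efficiency. *Ann. Statist.* 28, 756–778.

Talagrand, M. (1995). The missing factor in Hoeffding's inequalities. *Ann. Inst. H. Poincaré Probab. Statist.* 31, 689–702.

Urbas, S., Sherlock, C. and Metcalfe, P. (2019). Interim recruitment prediction for multi-centre clinical trials. arXiv:1910.07965.

Vlassis, N. and Thomas, P. S. (2026). An exact distribution-free test for means of nonnegative random variables. arXiv:2607.08415.

von Bahr, B. and Esseen, C.-G. (1965). Inequalities for the $r$th absolute moment of a sum of random variables, $1\le r\le2$. *Ann. Math. Statist.* 36, 299–303.

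Waudby-Smith, I. and Ramdas, A. (2024). Estimating means of bounded random variables by betting. *J. R. Stat. Soc. B* 86, 1–27.

Zhang, C.-H. (2005). Estimation of sums of random variables: examples and information bounds. *Ann. Statist.* 33, 2022–2041.

Zubkov, A. M. and Serov, A. A. (2013). A complete proof of universal inequalities for the distribution function of the binomial law. *Theory Probab. Appl.* 57, 539–544.

# Appendices

## A Proof of Lemma 1

Write $S=\sum_iX_i$, $\Lambda_i(v)=\log\mathbb Ee^{vX_i}$ and $\Lambda=\sum_i\Lambda_i$. Put $x=\Lambda(1)+z^2/2$ and $y=x+2B$. Jensen's inequality gives $x>\mathbb ES$. We may assume $x<\operatorname{ess\,sup}S$, since otherwise there is nothing to prove. Then $\Lambda'(\hat v)=x$ for some $\hat v>0$. Define

$$r(v)=\operatorname{sign}(\hat v-v)\sqrt{2\{\hat vx-\Lambda(\hat v)-vx+\Lambda(v)\}},\qquad A(v)=1-\Phi(r(v)).$$

The function $A$ increases from $0$ to $1$. Also $r(0)\ge z$, because $\hat vx-\Lambda(\hat v)\ge x-\Lambda(1)$. Differentiating gives

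$$A'(v)\propto e^{vx-\Lambda(v)}w(v),\qquad w(v)=\frac{x-\Lambda'(v)}{r(v)}.$$

By Cauchy's mean value theorem, $w(v)^2=\Lambda''(v_1)$ for some $v_1$ between $v$ and $\hat v$. In particular, $w$ extends continuously to $\hat v$. Boundedness gives $|\Lambda'''|\le B\Lambda''$, so for $v\ne\hat v$,

$$\left|\frac{w'(v)}{w(v)}\right|=\left|\frac{\Lambda''(v_1)-\Lambda''(v)}{x-\Lambda'(v)}\right|\le B\left|\frac{\Lambda'(v_1)-\Lambda'(v)}{x-\Lambda'(v)}\right|\le B. \tag{11}$$

Let $\mathbb P_v$ be the law tilted by $e^{vS-\Lambda(v)}$, and let $D(v)=\mathbb P_v(S>y)$. For $v<0$ we have $D(v)\le e^{v(y-\mathbb ES)}$, so $D(-\infty)=0$. Let $X_i'$ be an independent copy of $X_i$, tilted in the same way under $\mathbb P_v$, and put $S_i'=S-X_i+X_i'$. Then

$$D'(v)=\sum_i\mathbb E_v[(X_i-X_i')\mathbf 1\{S>y\}].$$

The event $\{S>y,\,S_i'>y\}$ contributes zero by symmetry. Therefore

$$D'(v)=e^{vx-\Lambda(v)}\sum_i\mathbb E\left[(X_i-X_i')\mathbf 1\{S>y\ge S_i'\}\,e^{v(S-x)+vX_i'-\Lambda_i(v)}\right].$$

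Each integrand is non-negative. On the indicated event, its exponent has derivative $S-x+X_i'-\Lambda_i'(v)\ge2B-B=B$. Together with (11), this shows that $D'/A'$ is non-decreasing. Hence

$$D(0)=\int_{-\infty}^0\frac{D'}{A'}\,dA\le A(0)\int_{-\infty}^\infty\frac{D'}{A'}\,dA\le A(0)\le1-\Phi(z).\qquad∎$$

## B Proof of Theorem 1

### B.1 Proof of Part 1

Condition on the pilot. All tuning constants and horizons are then fixed, and the remaining rates are independent draws from $G$. Lemma 2 shows that $L$ is valid for a total that is at most $N_\bullet^+$.

If $T^+>R$, then at least one of $L^{(0)},\dots,L^{(C)}$ exceeds its target. This has probability at most $\epsilon(1-1/C)+C\epsilon/C^2=\epsilon$. ∎

### B.2 An expansion

From now on, $G$ has a finite third moment and positive variance. We use the inequality of von Bahr and Esseen (1965), which states that independent centred variables satisfy

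$$\mathbb E\Big|\sum_iD_i\Big|^{3/2}\le2\sum_i\mathbb E|D_i|^{3/2}. \tag{12}$$

**Lemma 4.** Suppose that the $s_c$ are bounded and satisfy (1), and that $w_c$, $a_{cj}$, $J$ and $\sqrt Cu$ are $\tilde O(1)$. For either sign of $u$,

$$\sum_c\log F_c=u\sum_c\xi_c-\frac{u^2}2\sum_c\mathbb E\xi_c^2+o_p(1). \tag{13}$$

With $x_c$ as in Step 3, we also have $B\to0$, $\Delta\to0$, and $\mathbb P(X_c=\log F_c\text{ for all }c)\to1$.

*Proof.* First take $n,y\le k$, and note that $|u|k=\tilde O(C^{-0.11})$. For $t_c>0$, the three terms of (9) equal, respectively,

$$1+ua_{c0}+un\min(s_c/t_c,w_c),\qquad un\max(d_c,0)/t_c,\qquad u\sum_{j\ge1}a_{cj}\{1-1/(jt_c)\}^n,$$

up to errors of order $\tilde O(u^2(1+n)^2)$.

To check the middle term, note that $r_c>0$ implies $0\le s_c-g_i\le s_c<w_ct_c$. The mean value theorem then gives

$$e_c(0;n)-e_c(\bar ug_i;n)=\frac{n\bar ug_i}{t_c}\{1+\tilde O(|u|n)\},$$

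and $r_c\sum_ig_i/t_c=d_c/t_c\le w_c$. For the last term, use $1/t_c\le J$ whenever it is present. If $t_c=0$, then $f_c(0)=1+uh_c(0)$ exactly. Thus

$$f_c(n)e^{-uy}=1+u\{h_c(n)-y\}+\tilde O\big(u^2(1+n+y)^2\big). \tag{14}$$

In particular, $\theta_1:=\max_{c}\max_{n,y\le k}|\log f_c(n)-uy|=\tilde O(C^{-0.11})=o(\theta)$.

For all $n$ we have $|f_c(n)|\le\tilde O(C)e^{\tilde O(|u|)n}$. So for $\lambda\le k_2$, $\mathbb E_\lambda F_c^2=\tilde O(C^2)$, while $\max(N_c,N_c^+)>k$ has probability at most $2e^{O(k_2)-k}$. By Cauchy–Schwarz,

$$\sup_{\lambda\le k_2}\mathbb E_\lambda\big[(1+|F_c|)\mathbf 1\{\max(N_c,N_c^+)>k\}\big]=O(C^{-2}). \tag{15}$$

*The correction $\Delta$.* Let $C$ be large. At $\lambda=0$, the sum defining $\Delta$ is zero by Lemma 3, so $\Delta\ge0$. When $N_c,N_c^+\le k$ we have $e^{X_c}\le F_c$. Hence Lemma 3 and (15) bound the sum above by $o(1)$, uniformly over $\lambda\le k_2$.

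Now let $\lambda>k_2$. We always have $X_c\le\theta_1$, and $X_c\le-\theta/2$ when $N_c>k_1$. Since $\pi<1$, a positive fraction of centres has $t_c$ bounded away from zero, and each of these has $N_c>k_1$ with probability at least $1/2$. As $\theta_1=o(\theta)$, the sum is negative. Thus $\Delta\to0$, and clearly $B\to0$.

The third moment gives $\mathbb P\{\max_c\max(\lambda_c,N_c,N_c^+)>k_1\}=O(C/k_1^3)\to0$. This proves the last assertion of the lemma.

*The expansion.* Put $W_c=(F_c-1)\mathbf 1\{\lambda_c\le k_2;\ N_c,N_c^+\le k\}$. With probability tending to one, $F_c=1+W_c$ for every $c$. Lemma 3 and (15) give $\sum_c\mathbb EW_c=o(1)$. By (14) and the third moment,

$$\sum_c\mathbb E(W_c-u\xi_c)^2=\tilde O(Cu^4k+Cu^2/k_2)=\tilde O(C^{-0.37}).$$

With (8), this gives $\sum_cW_c=u\sum_c\xi_c+o_p(1)$. It also gives $\sum_cW_c^2=u^2\sum_c\xi_c^2+o_p(1)$, and (12) allows us to replace $\xi_c^2$ by its expectation. Finally, $\sum_c\mathbb E|W_c|^3=\tilde O(\theta_1)\to0$. Expanding $\log(1+W_c)$ proves (13). ∎

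### B.3 The smallest attainable variance

Work in the Hilbert space of square-integrable functions of $(o,N)$. Let $\mathcal N$ be the linear span of the functions

$$a(o)\qquad\text{and}\qquad a(o)\{1-1/(jt)\}^N,\quad j\ge1.$$

Here $a$ is bounded and continuous with $\int a\,dH=0$, and in the second case it vanishes where $t\le1/j$. Put $h_0=(\bar s/\mathbb Et)N$ and

$$V=\inf_{h\in h_0+\mathcal N}\mathbb E(h-N^+)^2=v_0+\|\Pi(h_0-\mu)\|^2, \tag{16}$$

where $\Pi$ is the projection onto $\mathcal N^\perp$. Let $N(t)$ be one centre's count after exposure $t$, and let $p_t$ be its mass function.

**Lemma 5.**

1. Outside an $H$-null set, each $\varphi\in\mathcal N^\perp$ depends on $o$ only through $t$, and $\mathbb E[\varphi(t,N(t))\mid N(t')]=\varphi(t',N(t'))$ for $t'\le t$.
2. $V_*\le V$, with equality if $G$ is regular.

*Proof.* Let $\nu_o(n)=\varphi(o,n)p_t(n)$. Orthogonality shows that $\sum_n\nu_o(n)$ is almost everywhere constant. It also shows, for each $j$, that $\sum_n\nu_o(n)\{1-1/(jt)\}^n$ is almost everywhere constant on $\{t>1/j\}$. Discard the exceptional set, together with any $o$ for which $\varphi(o,\cdot)\notin L^2(p_t)$.

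Take two retained opening times $o',o$, with exposures $0<t'\le t$. Apply binomial thinning to the signed measure $\nu_o$, with retention probability $t'/t$. The generating function of the result agrees with that of $\nu_{o'}$ at the points $\zeta_j=1-1/(jt')$, for all $j>1/t'$. Both functions are bounded and analytic on the unit disc, and $\sum_j(1-\zeta_j)=\infty$. By Blaschke's condition on zeros, they coincide. The case $t'=0$ follows from the constancy of total mass. Given $N(t)$, the count $N(t')$ is exactly such a thinning, so Part 1 follows.

For Part 2, let $\mathcal T$ be the closure of $\{\tilde b:b\text{ bounded}\}$. Elements of $\mathcal N$ have mean zero given $\lambda$, so $\mathcal T\subseteq\mathcal N^\perp$. Also $\mathbb E[h_0-N^+\mid\lambda]=0$, so

$$\langle h_0-\mu,\tilde b\rangle=\gamma(b). \tag{17}$$

Thus $V_*-v_0$ is the squared norm of the projection of $h_0-\mu$ onto $\mathcal T$. It remains to prove $\mathcal N^\perp\subseteq\mathcal T$ for regular $G$.

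Take $\varphi\in\mathcal N^\perp$, and let $T$ be the supremum of the retained exposures. Thinning defines consistent signed measures $\nu_t$ for every $t<T$. By Jensen's inequality, $\sum_n\nu_t(n)^2/p_t(n)$ is finite and non-decreasing there. For $1/2\le r<1$ and $t\le T$, put

$$\varphi_r(t,n)=\nu_{rt}(n)/p_t(n).$$

We claim that

$$p_{rt}(n)\le(e^{TK}+2)\,p_t(n). \tag{18}$$

For $\lambda\le K/r$, the ratio of the two Poisson probabilities is $r^ne^{(1-r)t\lambda}\le e^{TK}$. For $\lambda>K/r$, substitute $\lambda'=r\lambda$ in the mixture integral. As the density of $G$ is non-increasing on $(K,\infty)$, this part is at most $p_t(n)/r$. This proves (18).

By (18) and the monotonicity above, $\|\varphi_r\|^2\le(e^{TK}+2)\|\varphi\|^2$. Also $\varphi_r\to\varphi$ pointwise as $r\uparrow1$, and hence weakly. A closed subspace is weakly closed, so it suffices to show that $\varphi_r\in\mathcal T$.

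Now $\varphi_r(T,\cdot)\in L^2(p_T)$ by (18), and

$$\varphi_r(t,N(t))=\mathbb E[\varphi_r(T,N(T))\mid N(t)].$$

The functions $\tilde b$ obey the same relation, and conditional expectation is a contraction. So we need only show that the functions $\mathbb E[b(\lambda)\mid N(T)]$ are dense in $L^2(p_T)$.

If $f$ is orthogonal to all of them, then $\sum_nf(n)(T\lambda)^n/n!=0$ for $G$-almost every $\lambda$. We have $p_T(n)\ge\delta^{n+1}/n!$ for some $\delta>0$, so $|f(n)|=O(\sqrt{n!}\,\delta^{-n/2})$ and the series is entire. The support of a regular $G$ has a finite accumulation point. Hence $f=0$. ∎

### B.4 Proof of Part 2

The arguments below allow the horizon and the level to vary with $C$, provided that they converge.

For $b,b'\in L^2(G)$, the function $\mathbb E[\tilde b\tilde b'\mid o]$ is continuous in $o$. Indeed, for bounded $b,b'$ it is a series whose terms are continuous and dominated by a multiple of $p_t(n)$, and the general case follows by contraction. Consequently $v_0$, $\gamma(b)$ and $\mathbb E\tilde b^2$ are the limits of their finite-$C$ analogues.

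**Attainment.** Fix an element of $\mathcal N$. Evaluate its coefficient functions at the $o_c$, and recentre each over its permitted centres so that (7) holds. After omitting terms that vanish $H$-almost everywhere, these corrections tend to zero. Hence $\limsup\min Q\le V$.

In the other direction, (8) gives the finite-$C$ version of (17) for every $\mathbf a$. Cauchy–Schwarz then gives $\liminf\min Q\ge V_*>0$.

The pilot exposures are eventually bounded away from zero, and (10) is at most $(N_p/t_p)^i$. By (12), each pilot average has mean absolute error $O(C^{-1/30})$, uniformly in $\delta$. Each centre contributes $O(J^2)$ such averages to $\widehat Q$, with coefficients that are $\tilde O(1)$. Only the coefficients depend on $\mathbf a$ or the horizon. Therefore $\widehat Q-Q\to0$ in probability, uniformly over permitted $\mathbf a$ and bounded horizons, and

$$V_*-o_p(1)\le\widehat V\le V+o_p(1). \tag{19}$$

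Now condition on the pilot. Replacing $a_{c0}$ by $a_{c0}-\mathbb E\xi_c$ preserves (7), by (8), and gives intercepts of size at most $J^2+O(1)\le J^3$. It reduces $Q$ by $C^{-1}\sum_c(\mathbb E\xi_c)^2$. The chosen coefficients minimise $Q$ up to $o_p(1)$, so this reduction is $o_p(1)$.

Thus $\sum_c\xi_c$ has mean zero and variance $C\{\widehat V+o_p(1)\}$, and $\sum_c\mathbb E|\xi_c|^3=\tilde O(C)$. Lyapunov's theorem gives $\sum_c\xi_c/(C\widehat V)^{1/2}\Rightarrow Z$.

With $u=\pm z_\epsilon/(C\widehat V)^{1/2}$, Lemma 4 gives $\sum_cX_c=u\sum_c\xi_c-z_\epsilon^2/2+o_p(1)$ and $\Delta+q\to z_\epsilon^2/2$. The pilot's future recruitment is $O_p(C^{0.1})$. Hence (6) equals

$$N_\bullet^++\sum_c\xi_c\mp z_\epsilon(C\widehat V)^{1/2}+o_p(\sqrt C). \tag{20}$$

For regular $G$, (19) and Lemma 5 give $\widehat V\to V_*$ in probability. This proves the stated limit law.

**The lower bound.** Take a bounded $b$ with $\mathbb Eb=0$ and $I=\mathbb E\tilde b^2>0$. Restricting to centred $b$ does not change the supremum in (2). For $h\in\mathbb R$, let $dG_h=(1+hb/\sqrt C)\,dG$. In this argument, sums include all centres. The complete-data log-likelihood ratio is

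$$hC^{-1/2}\sum_cb(\lambda_c)-\tfrac12h^2\,\mathbb Eb^2+o_p(1). \tag{21}$$

We use only the following consequence of validity:

$$\limsup_C\mathbb P_{G_h}(N_\bullet^+<L'-\eta\sqrt C)\le\epsilon\quad\text{for all }h\in\mathbb R,\ \eta>0. \tag{22}$$

Define

$$S_1=\frac{\sum_c\tilde b_c}{\sqrt C},\qquad S_2=\frac{\sum_c\{b(\lambda_c)-\tilde b_c\}}{\sqrt C},\qquad Y=\frac{N_\bullet^+-\sum_c\mu_c}{\sqrt C},\qquad A=\frac{L'-\sum_c\mu_c}{\sqrt C}.$$

Given the data, $(Y,S_2)$ is a normalised sum of independent centred vectors. Their squared lengths are uniformly integrable. Hence the conditional Lindeberg condition holds in probability, and the conditional covariance converges to a non-random matrix.

Every subsequence therefore has a further subsequence along which $(S_1,A,Y,S_2)$ converges in law, with $A\in[-\infty,\infty]$. In the limit, $S_1\sim\mathsf N(0,I)$, and $(Y,S_2)$ is centred normal and independent of $(S_1,A)$. It has variances $v_0$ and $\mathbb Eb^2-I$, and covariance $\gamma=\gamma(b)$.

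By Le Cam's third lemma, the limit under $G_h$ is obtained by tilting with $\exp\{h(S_1+S_2)-h^2\mathbb Eb^2/2\}$. This moves the mean of $(S_1,Y)$ to $(hI,h\gamma)$ and leaves the law of $A$ given $(S_1,Y)$ unchanged. By (22) and the portmanteau theorem, $\mathbf 1\{Y<A\}$ is a randomised test based on $(S_1,Y)$, with size at most $\epsilon$ at that mean.

The power of this test at the mean $(0,-y)$ is the limit of $\mathbb P_G(N_\bullet^+-L'\le y\sqrt C)$. The Neyman–Pearson lemma bounds the power by $\Phi(d-z_\epsilon)$, where

$$d^2=h^2I+(h\gamma+y)^2/v_0.$$

Minimising over $h$ gives $d^2=y^2/(v_0+\gamma^2/I)$. Optimising over $b$ proves (4). ∎

### B.5 Proof of Part 3

Let $M(\tau')$ be the non-pilot recruitment in $(0,\tau']$, and let $\tau_C^*$ solve $m\sum_cs_c(\tau_C^*)=n^+$. Then $\tau_C^*\to\tau$ and $M(\tau_C^*)-n^+=O_p(\sqrt C)$. Since $H$ has no atom at $\tau$, Chebyshev's inequality gives

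$$M(\tau_C^*+y/\sqrt C)=M(\tau_C^*)+\kappa y\sqrt C+o_p(\sqrt C). \tag{23}$$

By monotonicity, this holds uniformly for $y$ in bounded sets. The pilot's recruitment is negligible, so

$$\kappa C(T^+-\tau_C^*)=n^+-M(\tau_C^*)+o_p(\sqrt C). \tag{24}$$

We have $\widehat\tau-\tau_C^*=O_p(C^{-0.05})$, and hence $\tau_C^*-\tau_0=C^{-0.04}\{\tau+o_p(1)\}$. Put $D=M(\tau_0)-L^{(0)}$. As $\tau_0$ depends only on the pilot, Section B.4 gives $D/\sqrt C\Rightarrow\sqrt{V_*}(z_\epsilon+Z)$.

With probability at least $1-\epsilon/C$,

$$L^{(0)}+L^{(j)}\le M(\tau_j)-D\quad\text{for all }j\ge1. \tag{25}$$

Fix $y$, and let $\tau_j$ be the grid point nearest to $\tau_C^*+y/\sqrt C$. The window $(\tau_0,\tau_j]$ has $\sum_c\mathbb E\xi_c^2=O_p(C^{0.96})$, so (13) gives $\sum_c\log F_c=o_p(1)$. Also $\log(C^2/\epsilon)/u=o(\sqrt C)$. Hence (25) is an equality up to $o_p(\sqrt C)$ at this $j$.

Apply this on increasingly fine finite grids of $y$ to bound $R$ above, and use (25) to bound it below. With (23), we obtain

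$$\kappa C(R-\tau_C^*)=n^++D-M(\tau_C^*)+o_p(\sqrt C).$$

Subtracting (24) proves the limit law.

Given a valid $R'$, put $L'=n^+-\kappa C(R'-\tau_C^*)$. At the horizon $\tau_C^*$, (24) gives

$$(N_\bullet^+-L')/\sqrt C=\kappa\sqrt C(R'-T^+)+o_p(1).$$

By contiguity, this also holds under each $G_h$. So $L'$ satisfies (22), and the lower bound follows from Section B.4. ∎

## C Proof of Theorem 2

**Part 1.** Put $w(o)=\bar s/\{\bar\rho(\beta+t)\}$ and $h_{PG}=w(o)(N-mt)+ms$. Then $\mathbb E[w(o)t]=\bar s$, and (1) gives

$$\mathbb E(h_{PG}-N^+)^2=\mathbb E\left[mw^2t+ms+\sigma^2(wt-s)^2\right]=V_{PG}.$$

The difference $h_{PG}-h_0$ is the sum of a centred continuous function of $o$ and a term $a(o)N$, where $a$ is bounded and $\mathbb E[a(o)t]=0$. The latter can be approximated in $L^2$ by terms of the same form with $a$ continuous and zero for small $t$. For these,

$$a(o)N=\lim_{j\to\infty}a(o)\,jt\left[1-\{1-1/(jt)\}^N\right]$$

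in $L^2$, by dominated convergence. So $h_{PG}-h_0$ lies in the closure of $\mathcal N$, and $V\le V_{PG}$. Part 1 now follows from (19) and (20).

**Part 2.** Let $G=\mathsf{Gam}(\alpha,\beta)$ and $b=\lambda-m$. Conjugacy gives $\tilde b=(N-mt)/(\beta+t)$, and hence

$$\mathbb E\tilde b^2=\sigma^2\bar\rho,\qquad\gamma(b)=\sigma^2(\bar s-\tau\bar\rho),\qquad v_0=m\bar s+\sigma^2(\mathbb Es^2-\tau^2\bar\rho).$$

Thus $v_0+\gamma(b)^2/\mathbb E\tilde b^2=V_{PG}$. Approximating $b$ by bounded functions gives $V_*\ge V_{PG}$, and so equality holds. The family $G_h=\mathsf{Gam}(\alpha,\beta-h/\sqrt C)$ satisfies (21) with this $b$. The lower-bound arguments of Sections B.4 and B.5 therefore apply using gamma alternatives alone.

**Part 3.** Suppose that $V=V_{PG}$. Then $h_{PG}$ attains the minimum in (16) over the closure of $h_0+\mathcal N$, so $\mathcal N^\perp$ contains

$$h_{PG}-\mu=\frac{\bar s}{\bar\rho}\cdot\frac{N-mt}{\beta+t}-\tau\{\mathbb E[\lambda\mid o,N]-m\}.$$

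The last term lies in $\mathcal T\subseteq\mathcal N^\perp$, so $(N-mt)/(\beta+t)\in\mathcal N^\perp$. Applying Part 1 of Lemma 5 at two exposures $0<t'<t$ gives

$$\frac{(n+1)p_{t'}(n+1)}{t'p_{t'}(n)}=\mathbb E[\lambda\mid N(t')=n]=\frac{n+m\beta}{\beta+t'}.$$

This recursion determines $p_{t'}$ as the negative binomial law arising from $\mathsf{Gam}(m\beta,\beta)$. Poisson mixtures are identifiable, so $G$ is that gamma law; this characterisation goes back to Johnson (1957). For any other $G$, therefore, $V_*\le V<V_{PG}$. ∎

## D Proof of Theorem 3

**Construction.** Let $\pi'$ be the fraction of all centres with $t_c<1/J$. Put

$$\eta=C\,\mathbb P\{\mathsf{Po}(\tau k_2)>k\}+\mathbb P\{\mathsf{Po}(k_2/J)\le k_1\},\qquad\epsilon'=\ell(\epsilon-\eta,\pi').$$

Set $U=\infty$ if $\pi'=1$, if $\eta\ge\epsilon$, if $\epsilon'\le0$, or if any centre has $N_c>k_1$. Otherwise carry out Steps 1–3 at level $\epsilon'$, with $u=-z_{\epsilon'}/(C\widehat V)^{1/2}$. Let $U$ be (6) plus $k$ for each pilot centre.

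Fix any $G$, and let $x=G([0,k_2])^C$. There are three cases.

- With probability $x$, no rate exceeds $k_2$. Conditionally, the rates are independent and identically distributed. By Lemma 2, the conditional error is at most $\epsilon'$ plus the first term of $\eta$.
- If some centre with $t_c\ge1/J$ has a rate above $k_2$, the conditional probability that $U$ is finite is at most the second term of $\eta$.
- The remaining case has probability $x^{1-\pi'}-x$.

The total error is therefore at most $x\epsilon'+x^{1-\pi'}-x+\eta$, which is at most $\epsilon$ by (5).

As $C\to\infty$, we have $\eta\to0$ and $\pi'\to\pi$, so $\epsilon'\to\ell>0$. At a regular $G$, the limit $U$ is finite with probability tending to one. The allowance for the pilot is $O(C^{0.49})$. Both convergence statements now follow from (20), since $L$ and $U$ use the same predictor.

**Lower bounds.** Contaminate $G$ to $(1-p)G+p\delta_M$, and put $x=(1-p)^C$. With probability $x$, no centre is contaminated. With probability $x^{1-\pi_C}-x$, at least one centre is contaminated and every contaminated centre has $t_c=0$. In the latter case the data have their law under $G$, while $N_\bullet^+\to\infty$ in probability as $M\to\infty$. Every $\epsilon$-valid $U'$ therefore satisfies

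$$x\,\mathbb P_G(N_\bullet^+>U')+(x^{1-\pi_C}-x)\,\mathbb P_G(U'<\infty)\le\epsilon \tag{26}$$

for all $G$ and all $0<x\le1$. The maximum of $x^{1-\pi_C}-x$ is $\psi(\pi_C)$, which proves Part 2.

Finally, suppose that $\mathbb P_G(U'<\infty)\to1$. By contiguity, the same holds under each $G_h$ of Section B.4. Applying (26) to $G_h$ and minimising over $x$ gives

$$\limsup_C\mathbb P_{G_h}(N_\bullet^+>U')\le\ell(\epsilon,\pi).$$

The lower-bound argument of Section B.4, with signs reversed and $\ell$ in place of $\epsilon$, completes the proof of Part 1. ∎
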